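\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.75cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem*{statement}{Statement}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\SL{{\rm SL}}

\begin{document}

\title{Sharp density thresholds for complete mappings between subsets of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X,Y,Z$ be subsets of equal size in a finite group $G$. A complete mapping of $(X,Y,Z)$ is a bijection $\theta:X\to Y$ whose products $x\theta(x)$ run through $Z$. It can exist only if $\prod X\prod Y=\prod Z$ in the abelianization of $G$, and the Hall--Paige theorem says that this condition suffices when $X=Y=Z=G$. We show that it suffices in every large group as soon as the three sets have density $3/4+o(1)$. The threshold falls to $2/3$ for groups without proper subgroups of small index, and to $1/2$ for quasirandom groups, including the large central quotients of special linear groups. All three constants are best possible. In particular, if $G$ is large and has a complete mapping, then any partial complete mapping on at most $(1/4-o(1))|G|$ elements extends to complete mappings of both parities. We also disprove Gr\"uttm\"uller's conjecture on partial transversals of cyclic groups.
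\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite group of order $n$. A \emph{partial complete mapping} of size $k$ is an injection $\theta$ from a $k$-subset of $G$ into $G$ for which the products $x\theta(x)$ are pairwise distinct. For $k=n$ it is a \emph{complete mapping}. These maps correspond to the partial transversals and the transversals of the Cayley table of $G$.

The notion goes back to Mann's work on orthogonal Latin squares \cite{Mann}. The existence problem was posed by Hall and Paige \cite{HP} and settled by Wilcox, Evans and Bray with the help of the classification of finite simple groups.

\begin{thm}[\cite{BCCSZ,Evans09,HP,Wilcox}]\label{thm:HP}
The group $G$ has a complete mapping precisely when it does not have a nontrivial cyclic Sylow $2$-subgroup.
\end{thm}

Many questions call for a complete mapping that is prescribed on part of the group. Bors and Wang \cite{BW} asked which groups have complete mappings of both parities, and this can be approached by extending complete mappings from a subgroup. With that aim, Wang, Yu and Feng \cite{WYF} extended complete mappings from flag stabilizers and related subgroups of $\SL_d(q)/Z$, and obtained complete mappings that stabilize a Sylow $2$-subgroup. Gr\"uttm\"uller \cite{Gr} studied arbitrary prescribed values in cyclic groups. He conjectured that, for odd $n\geq3k-1$, every partial complete mapping of $\Z_n$ of size $k$ extends to a complete mapping. This is known for $k\leq3$; see \cite{CHN,KMS}.

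Each of these is a problem about the rows, columns and symbols that are still unused. Let $X,Y,Z\subseteq G$ have the same size, which we call the \emph{size} of the triple $(X,Y,Z)$. A \emph{complete mapping of $(X,Y,Z)$} is a bijection $\theta:X\to Y$ with $\{x\theta(x):x\in X\}=Z$. Write the abelianization $G/G'$ additively, and let $\bar g$ be the image of $g$ in it. If $(X,Y,Z)$ has a complete mapping, then
\begin{equation}\label{eq:adm}
\sum_{x\in X}\bar x+\sum_{y\in Y}\bar y=\sum_{z\in Z}\bar z .
\end{equation}
A triple satisfying \eqref{eq:adm} is called \emph{admissible}. For $(G,G,G)$, admissibility is equivalent to the Sylow condition in Theorem~\ref{thm:HP}; see \cite{HP}.

Eberhard, Manners and Mrazovi\'c \cite{EMM} counted the complete mappings of large groups by analytic methods. M\"uyesser and Pokrovskiy \cite{MP} proved that admissible triples which are very close to random triples have complete mappings. For arbitrary triples their theorem gives the following, which is the closest earlier result to ours.

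\begin{thm}[{\cite[Theorem~1.1]{MP}}]\label{thm:MP}
There is a constant $C$ such that, for large $n$, every admissible triple of size at least $n-n/(\log n)^C$ has a complete mapping.
\end{thm}

Once a positive proportion of the group is removed, the remaining sets can carry algebraic structure and new obstructions appear. In this paper we find the density at which they first do so. Our main result is as follows.

\begin{thm}\label{thm:main}
There is an $n_0$ with the following property. Let $G$ be a group of order $n\geq n_0$, and let $X,Y,Z\subseteq G$ satisfy
\[
|X|=|Y|=|Z|\geq\tfrac34n+n^{24/25}.
\]
Then $(X,Y,Z)$ has a complete mapping if and only if it is admissible.
\end{thm}

The constant $3/4$ cannot be lowered, because of subgroups of index $2$. When small actions or small representations are excluded, two further thresholds appear. Call $G$ \emph{$m$-quasirandom} if all its nontrivial irreducible complex representations have degree greater than $m$.

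\begin{thm}\label{thm:second}
For every $\eps>0$ there is an $m\geq2$ such that the following hold for all groups $G$ of order $n>m$.
\begin{enumerate}
\item[$(1)$] If $G$ has no proper subgroup of index at most $m$, then every admissible triple of size at least $(2/3+\eps)n$ has a complete mapping.
\item[$(2)$] If $G$ is $m$-quasirandom, then every triple of size at least $(1/2+\eps)n$ has a complete mapping.
\end{enumerate}
\end{thm}

By Jordan's theorem on finite linear groups, part $(2)$ applies to all sufficiently large nonabelian simple groups and to all sufficiently large groups $\SL_d(q)/Z$ with $Z$ central. The two theorems have the following consequence for the extension problem.

\begin{core}\label{cor:ext}
Suppose that $n$ is sufficiently large and that the Sylow $2$-subgroups of $G$ are trivial or noncyclic. Then every partial complete mapping of size at most $n/4-2n^{24/25}$ extends both to an even and to an odd complete mapping of $G$. For the groups in Theorem~$\ref{thm:second}(1)$ and $(2)$, every partial complete mapping of size at most $(1/3-\eps)n$, respectively $(1/2-\eps)n$, extends to a complete mapping.
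\end{core}

In particular, the first assertion applies to every complete mapping of a subgroup of index at least $5$. The constants $1/4$, $1/3$ and $1/2$ are best possible, and hence so are those of Theorems~\ref{thm:main} and~\ref{thm:second}; see Proposition~\ref{pro:sharp}. The hypothesis on subgroups in Theorem~\ref{thm:second}(1) is needed even for cyclic groups of odd order.

\begin{thm}\label{thm:counter}
Let $n\geq65$ be an odd multiple of $5$, and let $k=(3n+25)/10$. Then $n\geq3k-1$, but $\Z_n$ has a partial complete mapping of size $k$ that does not extend. Thus Gr\"uttm\"uller's conjecture is false.
\end{thm}

The proofs use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. As in \cite{MP}, we set aside a structure that can absorb any leftover set of zero sum, and we pass from $G/G'$ to $G$ by means of short products of commutators. The absorbers of \cite{MP} lie in random sets and are assembled by Montgomery's distributive method \cite{Montgomery}. Ours must lie in three given sets. We obtain the individual pieces from triangulated discs in a Cayley graph, and we assemble them by simulating a circuit that adds the leftover elements in binary. The use of triangulations as trades is familiar from Latin squares \cite{CL}, and the vertex-by-vertex embedding of absorbers from graph decompositions \cite{BKLO}. The three constants come from a fractional matching problem, which we solve by sorting a dual solution and coupling the ranks in the three sets. A related rearrangement of functions on a group appears in \cite{BCD}. We use neither Theorem~\ref{thm:HP} nor Theorem~\ref{thm:MP}, and we do not use the classification.

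Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Section~\ref{sec:absorb} builds the absorbers, and Section~\ref{sec:criterion} derives a general criterion from them. The criterion is verified for arbitrary groups in Section~\ref{sec:arbitrary} and for the two special classes in Section~\ref{sec:special}. Section~\ref{sec:examples} contains the examples. In Section~\ref{sec:summary} we deduce the results above and list some questions that remain.

\section{Preliminaries}\label{sec:prelim}

This section translates the problem into one about hypergraphs and records four standard tools. We write $A=G/G'$ and $L=\log_2n$.

\subsection{The hypergraph and the graph of a triple}

Fix a triple $(X,Y,Z)$ of size $N$. Put $X_1=X$, $X_2=Y$ and $X_3=Z^{-1}$, with subscripts read modulo $3$. Let $V=V_1\mathbin{\dot\cup}V_2\mathbin{\dot\cup}V_3$, where the \emph{part} $V_i$ is a copy of $X_i$. The hypergraph $\cH$ has vertex set $V$, and its edges are the sets $\{x_1,x_2,x_3\}$ with $x_i\in V_i$ and $x_1x_2x_3=1$. Complete mappings of $(X,Y,Z)$ correspond to perfect matchings of $\cH$. The hypergraph $\cH$ is \emph{linear}: two vertices lie in at most one edge.

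For $U,U'\subseteq G$ and $g\in G$, the pigeonhole principle gives
\begin{equation}\label{eq:pigeon}
\bigl|\{(u,u')\in U\times U':uu'=g\}\bigr|\geq|U|+|U'|-n .
\end{equation}
The equation $x_1x_2x_3=1$ is invariant under cyclic shifts, so every vertex lies in at least $2N-n$ edges.

\begin{defi}
Let $\Omega=\bigl(\Z^3/\Z(1,1,1)\bigr)\oplus A$, and let $e_1,e_2,e_3\in\Omega$ be the images of the standard basis of $\Z^3$. The \emph{weight} of $v\in V_i$ is $\omega(v)=e_i+\bar v$. The weight of a set of vertices is the sum of the weights of its members. A set of weight $0$ is called \emph{null}.
\end{defi}

A null set is \emph{balanced}, that is, it has equally many vertices in each part. Every edge is null, and $V$ is null exactly when the triple is admissible.

We also need a graph $\Gamma$. To keep it apart from $\cH$, we speak of its \emph{points} and \emph{arcs}. The points are the pairs $(g,i)\in G\times\Z_3$, and $i$ is the \emph{colour} of $(g,i)$. For each $g\in G$ and $x\in V_i$ there is an arc from $(g,i)$ to $(gx,i+1)$ with \emph{label} $x$. Adjacency ignores directions, and a walk may traverse an arc forwards or backwards.

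Distinct arcs at the same point have distinct labels. The three labels of a triangle form an edge of $\cH$. Each point has $N$ neighbours of each of the other two colours, so
\begin{equation}\label{eq:common}
\text{any $r$ points, none of colour $i$, have at least $n-r(n-N)$ common neighbours of colour $i$.}
\end{equation}

\subsection{Matchings, commutators and product sets}

\begin{lem}[Molloy and Reed \cite{MR}]\label{lem:MR}
The edges of a linear $3$-uniform hypergraph of maximum degree $D\geq2$ can be partitioned into $D+O(D^{2/3}\log^4D)$ matchings.
\end{lem}

The next fact is due to Gallagher \cite{Gallagher}. We include its short proof.

\begin{lem}\label{lem:comm}
Every $c\in G'$ is a product of $t=\lceil\log_4n\rceil$ commutators.
\end{lem}

\begin{proof}
By the formula of Frobenius, the number of ways to write $c$ as $[a_1,b_1]\cdots[a_t,b_t]$ is $n^{2t-1}\sum_\chi\chi(c)/\chi(1)^{2t-1}$, where $\chi$ runs over the irreducible characters. The linear characters contribute $|A|\geq1$ to the sum. The others contribute less than $4^{-t}\sum_\chi\chi(1)^2\leq1$ in absolute value.
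\end{proof}

For $U_1,U_2,U_3\subseteq G$, let $\tau(U_1,U_2,U_3)$ be the number of solutions of $u_1u_2u_3=1$ with $u_i\in U_i$.

\begin{lem}[\cite{BNP,Gowers}]\label{lem:mixing}
If $G$ is $m$-quasirandom, then $\bigl|\tau(U_1,U_2,U_3)-|U_1||U_2||U_3|/n\bigr|\leq n^2/\sqrt m$ for all $U_1,U_2,U_3\subseteq G$.
\end{lem}

\begin{lem}\label{lem:kneser}
For every $\delta>0$ there is an $\eta\in(0,\delta]$ with the following property. Suppose that $G$ has no proper subgroup of index at most $4/\delta$. If $|U_i|\geq\delta n$ for each $i$ and $|U_1|+|U_2|+|U_3|\geq(1+\delta)n$, then $\tau(U_1,U_2,U_3)\geq\eta n^2$.
\end{lem}

\begin{proof}
By the removal lemma for groups \cite{KSV}, there is an $\eta\in(0,\delta]$ such that, if $\tau(U_1,U_2,U_3)<\eta n^2$, then all solutions can be destroyed by deleting at most $\delta n/4$ elements from each set. Suppose that this happens, and let $U_i'$ be the nonempty sets that remain.

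Olson's theorem \cite{Olson} provides a subgroup $H$ and a nonempty set $S\subseteq U_1'U_2'$ such that $|S|\geq|U_1'|+|U_2'|-|H|$, and $HS=S$ or $SH=S$. The set $S$ is disjoint from $U_3'^{-1}$, so $H\neq G$ and $|H|<\delta n/4$. But then $n\geq|S|+|U_3'|\geq(1+\delta/4)n-|H|>n$, a contradiction.
\end{proof}

\section{Absorbing constructions}\label{sec:absorb}

In this section we start from a property of the closed walks of length $5$ in $\Gamma$, and construct a small set of vertices that absorbs every null subset of a given set.

A walk is \emph{rainbow} if its steps have pairwise distinct labels. For a rainbow closed walk $C$, let $C^+$ and $C^-$ be the sets of labels of its forward and backward steps.

\begin{defi}
A \emph{switch} for $C$ is a pair of matchings $M^+,M^-$ of $\cH$ with vertex sets $C^+\cup I$ and $C^-\cup I$, where $I$ is disjoint from $C^+\cup C^-$. The set $I$ is the \emph{interior} of the switch.
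\end{defi}

\begin{statement}
$\mathsf S(\gamma,K)$: for every rainbow closed walk $C$ of length $5$ and every $W\subseteq V$ with $|W|\leq\gamma n$, there is a switch for $C$ whose interior has at most $K$ vertices and is disjoint from $W$.
\end{statement}

In this section and in Subsection~\ref{subsec:perfect}, the constant $K$ is fixed, $n$ is large in terms of $K$, and we assume that
\begin{equation}\label{eq:standing}
\gamma\geq n^{-1/12},\qquad N\geq(1/2+\gamma)n,\qquad \mathsf S(\gamma,K)\text{ holds.}
\end{equation}
Implicit constants depend only on $K$. Since $11/12>0.91$, any quantity that is $O(n^{0.91})$ is smaller than $\gamma n$.

\subsection{Absorbing one null set}

\begin{lem}\label{lem:token}
Let $W\subseteq V$.
\begin{enumerate}
\item[$(1)$] If $|W|\leq\gamma n$, then every $g\in G$ equals $x_1x_2x_3$ for some $x_i\in V_i\setminus W$.
\item[$(2)$] Let $a\in A$, and let $b_1,b_2,b_3\geq0$ be integers with $|W|+\sum b_i\leq\gamma n$. Then $V\setminus W$ has a subset of size $3+\sum b_i$ and weight $a+\sum b_ie_i$.
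\end{enumerate}
\end{lem}

\begin{proof}
For $(1)$, pick any $x_3\in V_3\setminus W$. By \eqref{eq:pigeon}, there are at least $2\gamma n$ pairs $(x_1,x_2)\in V_1\times V_2$ with $x_1x_2=gx_3^{-1}$. They are pairwise disjoint, so one of them avoids $W$. For $(2)$, pick $b_i$ vertices of $V_i\setminus W$ for each $i$, and use $(1)$ to add three further vertices that correct the component in $A$.
\end{proof}

\begin{lem}\label{lem:single}
Let $S\subseteq V$ be null, and let $W\subseteq V$ satisfy $|S|+|W|\leq n^{0.91}$. Then there is a set $B\subseteq V\setminus(S\cup W)$ of size $O(|S|+L)$ such that both $B$ and $B\cup S$ span perfect matchings.
\end{lem}

\begin{proof}
We may assume that $S\neq\varnothing$. Since $S$ is balanced, its vertices can be listed so that their parts are $V_1,V_2,V_3,V_1,V_2,V_3,\ldots$. Their product $c$ in this order lies in $G'$. By Lemma~\ref{lem:comm},
\[
c\,\prod_{j=1}^t a_jb_ja_j^{-1}b_j^{-1}=1
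\]
for some $a_j,b_j\in G$ and some $t\leq L$. By Lemma~\ref{lem:token}(1), each of the $2t$ elements $a_j,b_j$ is the product of a triple of vertices, where the triples are pairwise disjoint and avoid $S\cup W$.

Start at the point $(1,1)$ and follow forwards the arcs labelled by the listed vertices of $S$. Then read the product of commutators from left to right. For a letter $a_j$ or $b_j$, follow its triple forwards. For an inverse letter, follow the same triple backwards, in reverse order. The result is a closed walk $p_0,p_1,\ldots,p_\ell=p_0$ with $\ell=|S|+12t$. Each vertex of $S$ labels one forward step. Every other label of the walk occurs once forwards and once backwards.

Fix a point $o$ that is not on the walk. For each $j\in\Z_\ell$ in turn, choose a common neighbour $q_j$ of $o$ and $p_j$ such that the labels of $oq_j$ and $q_jp_j$ are outside $W$ and have not been used before. There are at least $2\gamma n$ common neighbours by \eqref{eq:common}, and each of the $O(n^{0.91})$ forbidden labels excludes at most two of them, so this is possible. The two new labels are distinct because $o\neq p_j$.

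The closed walks $C_j=(o,q_j,p_j,p_{j+1},q_{j+1},o)$ are rainbow. Each vertex of $S$ lies in exactly one $C_j^+$ and in no $C_j^-$. Every other label used lies in exactly one $C_j^+$ and exactly one $C_j^-$. By $\mathsf S(\gamma,K)$, we can choose switches $(M_j^+,M_j^-)$ for the $C_j$ one at a time, with interiors that avoid each other, the set $W$, and all the labels used. Let $B$ consist of these interiors and of the labels used that are not in $S$. Then $\bigcup_jM_j^-$ is a perfect matching of $B$, and $\bigcup_jM_j^+$ is a perfect matching of $B\cup S$. Finally, $|B|=O(\ell)$.
\end{proof}

\subsection{Absorbing all null subsets of a given set}

A set $R$ may have exponentially many null subsets, so they cannot each be given an absorber. The next lemma decomposes all of them into pieces taken from one small family.

\begin{lem}\label{lem:adder}
Let $R\subseteq V$ have size $r$, where $1\leq r\leq6n^{9/10}$. There exist a set $T\subseteq V\setminus R$ and a family $\mathcal F$ of null subsets of $R\cup T$ such that
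\[
|T|+|\mathcal F|+\sum_{F\in\mathcal F}|F|=O(rL^2),
\]
and such that, for every null $S\subseteq R$, the set $S\cup T$ is a disjoint union of members of $\mathcal F$.
\end{lem}

\begin{proof}
Write $A=\langle g_1\rangle\oplus\cdots\oplus\langle g_s\rangle$, where $g_h$ has order $d_h\geq2$. Then $s\leq\sum_h\log_2d_h\leq L$. For $v\in R$, write $\bar v=\sum_ha_h(v)g_h$ with $0\leq a_h(v)<d_h$.

We first describe a circuit. It consists of gates and wires, and it does not depend on $S$. Each wire has a weight in $\Omega$. Given $S\subseteq R$, each wire is either \emph{on} or \emph{off}. For $g\in\{e_1,e_2,e_3,g_1,\ldots,g_s\}$, a wire of \emph{type} $(g,j)$ has weight $2^jg$. During the construction, a wire is \emph{free} if it has not yet been fed into a gate.

\smallskip\noindent\emph{Splitting gates.} Each $v\in R$ has an \emph{initial wire} of weight $\omega(v)$, which is on exactly when $v\in S$. This wire is fed into a gate of its own. If $v\in V_i$, the gate has one output of type $(e_i,0)$. It also has one output of type $(g_h,j)$ for each pair $(h,j)$ such that $2^j$ occurs in the binary expansion of $a_h(v)$. All outputs copy the state of the input.

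\smallskip\noindent\emph{Adding gates.} For each $g$, do the following for $j=0,1,2,\ldots$ in turn. As long as there are at least two free wires of type $(g,j)$, feed three of them into a new gate, or two if only two are left. The gate has one output of type $(g,j)$ and one of type $(g,j+1)$. Their states are the low and the high binary digit of the number of inputs that are on.

Suppose that there are $c_j$ free wires of type $(g,j)$ when step $j$ begins. Then this step uses $\lfloor c_j/2\rfloor$ gates and leaves at most one free wire of that type. For $g=e_i$ it follows that $c_j\leq r/2^j$. For $g=g_h$ we have $c_{j+1}\leq r+c_j/2$, so $c_j\leq2r$, and moreover $c_{j+1}\leq c_j/2$ once $j\geq L$. In both cases the process ends after $O(L)$ steps.

An adding gate preserves the sum of the numbers $2^j$ over the free wires of types $(g,j)$ that are on. Hence the wires that are still free at the end display, in binary, the integers
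\[
n_i=|S\cap V_i|\quad(\text{for }g=e_i),\qquad \sigma_h=\sum_{v\in S}a_h(v)\quad(\text{for }g=g_h).
\]

\smallskip\noindent\emph{Final gates.} These have no outputs. For each $h$, one gate receives all the remaining free wires of types $(g_h,j)$, $j\geq0$. For each $j\leq\log_2r$, one gate receives the remaining free wires of types $(e_1,j)$, $(e_2,j)$ and $(e_3,j)$.

\smallskip
Call a state of the wires at a gate \emph{legal} if it arises from some null $S\subseteq R$. In a legal state, the inputs that are on and the outputs that are on have the same total weight. For splitting and adding gates this holds by construction. For final gates it holds because a null set has $d_h\mid\sigma_h$ and $n_1=n_2=n_3$. The final gate belonging to $g_h$ has at most $r$ legal states, since $\sigma_h$ is a multiple of $d_h$ with $0\leq\sigma_h<rd_h$. Every other gate has at most $8$.

We now represent the circuit in $V$. To each wire and each gate we attach a set of vertices, called its \emph{token}. The token of the initial wire of $v$ is $\{v\}$. The token of any other wire has the weight of that wire. The token of a gate has weight equal to minus the total weight of all its outputs.

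Since $-e_i=e_{i+1}+e_{i+2}$, Lemma~\ref{lem:token}(2) supplies tokens of size $O(2^j)$ for the wires of type $(e_i,j)$ and for the gates that add them, and tokens of size $O(1)$ in all other cases. There are $O(r/2^j)$ tokens of the first kind for each $j$, and $O(rL^2)$ of the second kind. The total size is therefore $O(rL^2)$, and so the tokens can be chosen one at a time to be pairwise disjoint. Let $T$ be the union of all tokens other than those of the initial wires.

For each gate and each of its legal states, put into $\mathcal F$ the union of
\begin{center}
the token of the gate, the tokens of its inputs that are on, and the tokens of its outputs that are off.
\end{center}
The weight of this set is the weight of the inputs that are on, minus the weight of the outputs that are on. Hence the set is null. There are $O(rL^2)$ such sets. Their total size is $O(rL)$ for the splitting gates, $O(rL^2)$ for the adding gates, and $O(srL+r)$ for the final gates.

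Finally, let $S\subseteq R$ be null. At each gate, select the member of $\mathcal F$ that corresponds to the state produced by $S$. The token of each gate is covered once. A wire that is not initial leaves one gate and enters one gate. Its token is covered by the former if the wire is off, and by the latter if it is on. A vertex $v\in R$ is covered exactly when $v\in S$. Thus the selected sets partition $S\cup T$.
\end{proof}

\begin{pro}\label{pro:absorber}
Let $R\subseteq V$ with $1\leq|R|\leq6n^{9/10}$. Then there is a set $B\subseteq V\setminus R$ with $|B|\leq n^{0.91}$ such that $B\cup S$ spans a perfect matching for every null $S\subseteq R$.
\end{pro}

\begin{proof}
Take $T$ and $\mathcal F$ from Lemma~\ref{lem:adder}. Apply Lemma~\ref{lem:single} to each $F\in\mathcal F$ in turn, to obtain pairwise disjoint sets $B_F$ that avoid $R\cup T$. This is possible because only $O(|R|L^3)=o(n^{0.91})$ vertices are used altogether. Let $B=T\cup\bigcup_FB_F$. Given a null $S\subseteq R$, partition $S\cup T$ into members of $\mathcal F$. Use a perfect matching of $B_F\cup F$ for each $F$ in the partition, and a perfect matching of $B_F$ for every other $F$.
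\end{proof}

\section{A criterion for complete mappings of triples}\label{sec:criterion}

In this section we show that $\mathsf S(\gamma,K)$, together with a fractional condition, yields a complete mapping. We then give a method for verifying each of the two conditions.

A \emph{fractional perfect matching} of a hypergraph assigns nonnegative values to the edges so that the values at each vertex add up to $1$.

\begin{statement}
$\mathsf F(\gamma)$: if we delete from $\cH$ a balanced set of at most $\gamma n$ vertices, and then a set of edges of maximum degree at most $\gamma n$, the remaining hypergraph has a fractional perfect matching.
\end{statement}

\subsection{From fractional matchings to perfect matchings}\label{subsec:perfect}

The first step is a variant of a standard argument; compare \cite{AFH}.

\begin{lem}\label{lem:almost}
Assume $\mathsf F(\gamma)$, and let $D\subseteq V$ be balanced with $|D|\leq\gamma n$. Then $\cH-D$ has a matching that covers all but at most $n^{0.7}$ of its vertices.
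\end{lem}

\begin{proof}
Put $t=\lfloor\gamma n\rfloor$. We choose $t$ fractional perfect matchings of $\cH-D$ in succession. Each is required to avoid the edges on which the sum of the earlier ones is at least $1$. Fewer than $t$ such edges contain any given vertex, so $\mathsf F(\gamma)$ allows every choice. The sum $w$ of all $t$ fractional matchings satisfies $w(e)\leq2$ for each edge $e$, and it adds up to $t$ at each vertex.

Keep each edge $e$ independently with probability $w(e)/2$. By Chernoff's inequality, there is an outcome in which every degree differs from $t/2$ by at most $t^{2/3}$. If the parts of $\cH-D$ have size $N'$, then at least $N'(t/2-t^{2/3})$ edges have been kept. By Lemma~\ref{lem:MR}, they include a matching of size $N'\bigl(1-O(t^{-1/3}L^4)\bigr)$. This matching leaves $O(n^{25/36}L^4)$ vertices uncovered, and $25/36<0.7$.
\end{proof}

\begin{pro}\label{pro:criterion}
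Fix $K$, and let $n$ be sufficiently large in terms of $K$. If \eqref{eq:standing} and $\mathsf F(\gamma)$ hold and $(X,Y,Z)$ is admissible, then $(X,Y,Z)$ has a complete mapping.
\end{pro}

\begin{proof}
Put each vertex into a set $R$ independently with probability $p=n^{-1/10}$. Every vertex $v$ lies in at least $2\gamma n$ edges, and these are disjoint apart from $v$. By Chernoff's inequality, we can fix $R$ so that it has at most $2n^{9/10}$ vertices in each part, and so that every $v\in V$ lies in at least $\gamma p^2n\geq n^{43/60}$ edges whose other two vertices are in $R$. After adding vertices, we may assume that $R$ is balanced and $|R|\leq6n^{9/10}$.

Let $B$ be given by Proposition~\ref{pro:absorber}. Taking $S=\varnothing$ there shows that $B$ is null, and hence balanced. By Lemma~\ref{lem:almost}, some matching of $\cH-(R\cup B)$ misses at most $n^{0.7}$ of its vertices. Cover these one at a time by disjoint edges whose other two vertices lie in $R$. This is possible because at most $2n^{0.7}<n^{43/60}$ vertices of $R$ are ever used, and each of them blocks at most one edge at the current vertex.

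We now have a matching $M$ that covers everything except $B$ and a set $S\subseteq R$. The sets $V$, $B$ and $V(M)$ are null, so $S$ is null. Hence $B\cup S$ spans a perfect matching, and together with $M$ it forms a perfect matching of $\cH$.
\end{proof}

\subsection{Fractional matchings via couplings}

Call a triple $(s_1,s_2,s_3)$ of positive real numbers \emph{$\gamma$-good} if at least one of the following holds:
\begin{enumerate}
\item[(a)] two of the $s_i$ have sum greater than $(1+\gamma)n$;
\item[(b)] $\tau(U_1,U_2,U_3)>\gamma n^2$ for all $U_i\subseteq G$ with $|U_i|\geq s_i$.
\end{enumerate}

\begin{lem}\label{lem:coupling}
Suppose that, for each integer $N'$ with $N-\gamma n\leq N'\leq N$, there is a random triple $(s_1,s_2,s_3)$ which is almost surely $\gamma$-good and in which each $s_i$ is uniformly distributed on $(0,N']$. Then $\mathsf F(\gamma)$ holds.
\end{lem}

\begin{proof}
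Let $\cH'$ be obtained by the deletions described in $\mathsf F(\gamma)$, and let its parts have size $N'$. Let $f$ be a real function on the vertices of $\cH'$ whose sum over each edge of $\cH'$ is nonnegative. By Farkas' lemma, it suffices to show that $\sum_vf(v)\geq0$.

List each part of $\cH'$ in nondecreasing order of $f$. For $s\in(0,N']$, let $U_i(s)$ consist of the first $\lceil s\rceil$ vertices of the $i$th part, and let $F_i(s)$ be the value of $f$ at the last of them.

If $(s_1,s_2,s_3)$ is $\gamma$-good, then the three sets $U_i(s_i)$ span an edge of $\cH'$. Indeed, in case (a), inequality \eqref{eq:pigeon} shows that any vertex of the third set lies in more than $\gamma n$ edges of $\cH$ spanned by the three sets, and not all of these were deleted. In case (b), we use the fact that at most $\gamma n^2$ edges were deleted in the second step.

The sum of $f$ over this edge is nonnegative, so $F_1(s_1)+F_2(s_2)+F_3(s_3)\geq0$ almost surely. The expectation of the left-hand side is $\sum_vf(v)/N'$.
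\end{proof}

\subsection{Switches via triangulated discs}

By a \emph{disc} we mean a triangulation $\Delta$ of a closed disc whose graph is simple and properly coloured by $\Z_3$, and whose boundary is a $5$-cycle without chords. We use the words point and arc for discs too. Points and arcs not on the boundary are \emph{inner}.

Let $C$ be a rainbow closed walk of length $5$ in $\Gamma$. Its five points are distinct, since otherwise two consecutive steps would use the same arc. Suppose that the boundary of $\Delta$ is identified with $C$ so that the colours agree. A \emph{filling} of $C$ by $\Delta$ is a colour-preserving homomorphism $\Delta\to\Gamma$ that extends this identification.

\begin{lem}\label{lem:disc}
Let $\Delta$ have $k$ inner points and $f$ inner arcs. Suppose that $C$ has more than $\bigl(f(\gamma n+5)+f^2\bigr)n^{k-1}$ fillings by $\Delta$. Then, for every $W\subseteq V$ with $|W|\leq\gamma n$, there is a switch for $C$ whose interior has $f$ vertices and avoids $W$.
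\end{lem}

\begin{proof}
Every inner arc has an inner endpoint. Therefore at most $n^{k-1}$ fillings give a specified label to a specified inner arc.

Now consider two distinct inner arcs. If some inner point lies on exactly one of them, then at most $n^{k-1}$ fillings give them the same label, because the image of that point is determined by the images of the others. Otherwise the two arcs join one inner point to two distinct boundary points, and their labels always differ.

It follows that in some filling all arcs of $\Delta$ have distinct labels and no inner arc has its label in $W$. Orient $\Delta$ so that its boundary is traversed as $C$. The boundary of each face then runs either forwards along all three arcs or backwards along all three. Let $M^+$ and $M^-$ be the sets of edges of $\cH$ given by the faces of these two kinds. An inner arc lies in one face of each kind. A boundary arc lies in a single face, which is of the first kind exactly when $C$ traverses the arc forwards. So $(M^+,M^-)$ is the required switch.
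\end{proof}

We shall use the following discs. In a properly $3$-coloured pentagon, one colour occurs exactly once. So its points can be named $a,b,c,d,e$ in cyclic order in such a way that $b,d$ share a colour, $c,e$ share a colour, and $a$ has the third colour. Add an inner point $a'$ with the colour of $a$, and join it to $b$, $d$ and $e$. This cuts the pentagon into the triangle $a'de$ and the quadrilaterals $aba'e$ and $bcda'$.

Each quadrilateral has the form $uvu'v'$, where $u,u'$ have the same colour and $v,v'$ have different colours. Given an odd integer $\ell\geq3$, insert a path of length $\ell$ from $v$ to $v'$, colour it alternately, and join its new points to both $u$ and $u'$. The result is a disc $\Delta_\ell$ with $2\ell-1$ inner points. The disc $\Delta_3$ has $17$ inner arcs.

For points $u,u'$ of $\Gamma$ of the same colour, possibly equal, let $\Lambda(u,u')$ be the bipartite graph induced on their common neighbours.

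\begin{lem}\label{lem:walks}
Let $N>2n/3$. Suppose that, in every graph $\Lambda(u,u')$, any two points of different colours are joined by at least $\rho n^{\ell-1}$ walks of length $\ell$. Then every rainbow closed walk of length $5$ has at least $(3N-2n)\rho^2n^{2\ell-2}$ fillings by $\Delta_\ell$.
\end{lem}

\begin{proof}
By \eqref{eq:common}, there are at least $3N-2n$ choices for the image of $a'$. The images of the two inserted paths can then be chosen independently.
\end{proof}

\section{Arbitrary groups}\label{sec:arbitrary}

Both conditions of the criterion follow from the pigeonhole principle once the density exceeds $3/4$.

\begin{pro}\label{pro:threequarters}
Let $n$ be large, let $N\geq3n/4+n^{24/25}$, and put $\gamma=n^{-1/12}$. Then $\mathsf S(\gamma,17)$ and $\mathsf F(\gamma)$ hold.
\end{pro}

\begin{proof}
Put $\eps=n^{-1/25}$, so that $\gamma=o(\eps^2)$. Let $v,v'$ be points of different colours in $\Lambda(u,u')$, and consider walks $v,w,w',v'$ in this graph. The point $w$ must be adjacent to $u,u',v$, so by \eqref{eq:common} there are at least $n/4$ choices for it. The point $w'$ must be adjacent to $u,u',w,v'$, which leaves at least $4N-3n\geq4\eps n$ choices.

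Thus Lemma~\ref{lem:walks} applies with $\ell=3$ and $\rho=\eps$, and gives at least $\eps^2n^5/4$ fillings by $\Delta_3$. This exceeds $\bigl(17(\gamma n+5)+17^2\bigr)n^4$, so Lemma~\ref{lem:disc} gives $\mathsf S(\gamma,17)$.

Now let $N-\gamma n\leq N'\leq N$. Choose $i\in\Z_3$ uniformly. Choose $s_i$ uniformly from $(0,N'/3]$, choose $s_{i+1}$ uniformly from $[N'/3,N']$, and put
\[
s_{i+2}=\tfrac43N'-s_{i+1}.
\]
Then $s_{i+2}$ is also uniform on $[N'/3,N']$. Each coordinate plays the first role with probability $1/3$, so each of $s_1,s_2,s_3$ is uniform on $(0,N']$. Moreover,
\[
s_{i+1}+s_{i+2}=\tfrac43N'\geq n+\tfrac43(\eps-\gamma)n>(1+\gamma)n .
\]
Hence the triple is $\gamma$-good, and Lemma~\ref{lem:coupling} gives $\mathsf F(\gamma)$.
\end{proof}

\section{Groups without small actions or small representations}\label{sec:special}

In this section $\eps>0$ is fixed, $n$ is large in terms of $\eps$, and the constants $m$, $K$ and $\gamma$ depend only on $\eps$.

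\subsection{Groups without proper subgroups of small index}

\begin{pro}\label{pro:twothirds}
There are $m,K,\gamma>0$ such that, if $G$ has no proper subgroup of index at most $m$ and $N\geq(2/3+\eps)n$, then $\mathsf S(\gamma,K)$ and $\mathsf F(\gamma)$ hold.
\end{pro}

\begin{proof}
Put $\delta=\eps/4$ and $m=\lceil4/\delta\rceil$, and take $\eta$ from Lemma~\ref{lem:kneser}. We first count walks in $\Lambda=\Lambda(u,u')$. By \eqref{eq:common}, both sides of $\Lambda$ have at least $2N-n$ points, and $\Lambda$ has minimum degree at least $3N-2n\geq3\eps n$.

Fix a point $v$ of $\Lambda$, and let $P_1$ be its neighbourhood in $\Lambda$. Given a set $P_j$ on one side, let $P_{j+1}$ consist of the points on the other side that have at least $\eta n$ neighbours in $P_j$. Let $Q_{j+1}$ be the rest of that other side. By induction, each point of $P_j$ is reached from $v$ by at least $(\eta n)^{j-1}$ walks of length $j$ in $\Lambda$.

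Suppose that $|P_j|\geq\delta n$, as is the case for $j=1$. There are fewer than $\eta n^2$ arcs between $P_j$ and $Q_{j+1}$. These arcs correspond to the solutions of $gxg'^{-1}=1$, where $x$ lies in the appropriate set $X_i$ and $g,g'$ range over the two point sets. By Lemma~\ref{lem:kneser}, either $|Q_{j+1}|<\delta n$, or $|P_j|+N+|Q_{j+1}|<(1+\delta)n$. In the second case,
\[
|P_{j+1}|\geq2N-n-|Q_{j+1}|>|P_j|+3N-2n-\delta n\geq|P_j|+2\eps n .
\]
So the first case occurs for some $j\leq1/(2\eps)+1$. Then every point on the side of $P_j$ has at least $3\eps n-\delta n\geq\eta n$ neighbours in $P_{j+1}$. Hence $P_{j+2}$, and each later set, is a whole side of $\Lambda$.

Fix an odd $\ell\geq1/(2\eps)+3$. Lemma~\ref{lem:walks} applies with $\rho=\eta^{\ell-1}$, and gives at least $3\eps\rho^2n^{2\ell-1}$ fillings by $\Delta_\ell$. Let $K$ be the number of inner arcs of $\Delta_\ell$. For sufficiently small $\gamma$, Lemma~\ref{lem:disc} gives $\mathsf S(\gamma,K)$.

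We may also assume that $\gamma<\min\{\eps/2,\eta\}$. Let $N-\gamma n\leq N'\leq N$. Choose $s_1$ uniformly from $(0,N']$, and put
\[
(s_2,s_3)=\begin{cases}(s_1+N'/2,\ N'-2s_1),&s_1\leq N'/2,\\ (s_1-N'/2,\ 2N'-2s_1),&s_1>N'/2.\end{cases}
\]
All three coordinates are uniform, and their sum is $3N'/2\geq(1+3\eps/4)n$. If one of them is at most $\delta n$, then the other two have sum at least $(1+\eps/2)n$, so (a) holds. Otherwise (b) holds by Lemma~\ref{lem:kneser}. Now Lemma~\ref{lem:coupling} gives $\mathsf F(\gamma)$.
\end{proof}

\subsection{Quasirandom groups}

At densities below $2/3$, three points of $\Gamma$ need not have a common neighbour of a prescribed colour, so a different disc is required.

\begin{lem}\label{lem:collar}
Every properly $3$-coloured pentagon bounds a disc in which each inner point has at most two neighbours on the boundary.
\end{lem}

\begin{proof}
Let the boundary be $p_1\cdots p_5$. On each arc $p_ip_{i+1}$, erect a triangle whose new point $t_i$ has the third colour. If $t_{i-1}$ and $t_i$ have different colours, join them. Otherwise add a point adjacent to $t_{i-1}$, $p_i$ and $t_i$, and give it the remaining colour.

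This triangulates an annulus. Its inner boundary is a properly coloured cycle $r_1\cdots r_h$, and each $r_j$ has at most two neighbours among the $p_i$. Inside this cycle place a point $o$. Join $o$ to each $r_j$ by a path of length $2$ whose middle point is coloured differently from both ends. The region is now divided into $h$ properly coloured pentagons. Triangulate each of them as a copy of $\Delta_3$.
\end{proof}

\begin{pro}\label{pro:half}
There are $m,K,\gamma>0$ such that, if $G$ is $m$-quasirandom and $N\geq(1/2+\eps)n$, then $\mathsf S(\gamma,K)$ and $\mathsf F(\gamma)$ hold.
\end{pro}

\begin{proof}
Fix one disc from Lemma~\ref{lem:collar} for each of the finitely many colourings of the pentagon. Let $C$ be a rainbow closed walk of length $5$, and let $\Delta$ be the corresponding disc. Suppose that $\Delta$ has $k$ inner points and $f_0$ arcs with two inner endpoints. By \eqref{eq:common}, the adjacencies to the boundary leave at least $2\eps n$ possible images for each inner point.

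The number of fillings is the sum, over all choices of these images, of a product of $f_0$ adjacency indicators. Replace the indicators one at a time by the constant $N/n$. By Lemma~\ref{lem:mixing}, the number of arcs between sets $P,Q$ of two different colours differs from $(N/n)|P||Q|$ by at most $n^2/\sqrt m$. Fixing the images of all points other than the two endpoints concerned, we see that each replacement changes the sum by at most $n^k/\sqrt m$. So there are at least
\[
\bigl((2\eps)^k2^{-f_0}-f_0/\sqrt m\bigr)n^k
\]
fillings. If $m$ is large and $\gamma$ is small, Lemma~\ref{lem:disc} gives $\mathsf S(\gamma,K)$ for an absolute constant $K$.

We may also assume that $\gamma<\eps/2$ and $\gamma+m^{-1/2}<(\eps/8)^3$. Let $N-\gamma n\leq N'\leq N$, and put $\beta=\eps n/8$. With probability $3\beta/N'$, choose $i\in\Z_3$ uniformly, choose $s_i$ uniformly from $(0,\beta]$, and choose the other two coordinates uniformly from $(N'-2\beta,N']$. With the remaining probability, let $s_1=s_2=s_3$ be uniform on $(\beta,N'-2\beta]$.

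Each coordinate is uniform on $(0,N']$. In the first case, two coordinates have sum greater than $2N'-4\beta\geq(1+\eps/2)n$, so (a) holds. In the second case, (b) holds by Lemma~\ref{lem:mixing}. Lemma~\ref{lem:coupling} gives $\mathsf F(\gamma)$.
\end{proof}

\section{Partial complete mappings that do not extend}\label{sec:examples}

We first show that the three constants are optimal. The bound in part $(2)$ below is the one in Gr\"uttm\"uller's conjecture, and we give the argument for completeness.

\begin{pro}\label{pro:sharp}
In each of the following cases, $G$ has a partial complete mapping of size $k$ that does not extend to a complete mapping.
\begin{enumerate}
\item[$(1)$] $G$ is large and has a subgroup of index $2$, and $k=\lfloor n/4\rfloor+1$.
\item[$(2)$] $G=\Z_n$ with $n$ odd, and $k$ is odd with $n/3<k<n$.
\item[$(3)$] $G$ satisfies the conclusion of Theorem~$\ref{thm:second}(2)$, and $(1/2+\eps)n\leq k<n$.
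\end{enumerate}
\end{pro}

\begin{proof}
$(1)$ Let $H$ have index $2$, and let $\theta$ be a complete mapping of $G$. Suppose that $x$ and $\theta(x)$ both lie in $H$ for exactly $a$ elements $x$. Then they both lie outside $H$ for exactly $a$ elements as well. So $x\theta(x)\in H$ for exactly $2a$ elements, and $a=n/4$.

On the other hand, a Latin square of order $h$ has a partial transversal of size at least $h-\sqrt h$ \cite{Woolbright}. Hence $H$ has a partial complete mapping of size $\lfloor n/4\rfloor+1$, and this cannot extend to $G$.

$(2)$ Write $k=2j+1$. Put $\theta(x)=x+j+1$ for $-j\leq x<0$, and $\theta(x)=x-j$ for $0\leq x\leq j$. Each of $x$, $\theta(x)$ and $x+\theta(x)$ runs through $\{-j,\ldots,j\}$.

Let $\|x\|$ be the distance from $x$ to $0$ in the cycle $\Z_n$. For all $x,y$ we have $\|x\|+\|y\|+\|x+y\|\leq n$. Suppose that $\theta$ extends, and sum this inequality over the $n-k$ new pairs $(x,\theta(x))$. We obtain $3(n^2-k^2)/4\leq n(n-k)$, that is, $k\leq n/3$, a contradiction.

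$(3)$ Choose $k$-subsets $X,Y,Z$ with $(G\setminus X)^{-1}\subseteq Y$ and $1\notin Z$. Let $\theta$ be a complete mapping of $(X,Y,Z)$. An extension of $\theta$ would have $x\theta(x)=1$ for some $x\notin X$. Then $\theta(x)=x^{-1}$ lies in $Y$, and this value has already been used.
\end{proof}

If $(G,G,G)$ is admissible, then so is the triple left unused by a partial complete mapping. Taking $G$ to be a noncyclic elementary abelian $2$-group in $(1)$, of prime order in $(2)$, and nonabelian simple in $(3)$, we see that the constants $3/4$, $2/3$ and $1/2$ cannot be lowered. In Theorem~\ref{thm:main}, the bound cannot be replaced by $3n/4-1$.

The next argument weights the residues modulo $5$ by a translate of one of Gomory's two-slope functions \cite{Gomory}.

\begin{proof}[Proof of Theorem~$\ref{thm:counter}$]
Write $n=5t$ and $h=(t-1)/2$. Then $k=3h+4$, and $n\geq3k-1$ is equivalent to $t\geq13$. We regard a partial complete mapping as a set of triples $(x,y,z)\in\Z_n^3$ with $x+y+z=-1$, no two of which agree in any coordinate.

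Take the triples
\[
\bigl(-10j-5h-1,\ 5j,\ 5(j+h)\bigr),\qquad 0\leq j<h,
\]
together with their cyclic shifts. Since $t$ is odd and $2h<t$, these $3h$ triples have distinct entries in each coordinate. Each coordinate uses the same $2h$ multiples of $5$ and the same $h$ elements congruent to $4$ modulo $5$. Choose four unused elements $x\equiv4\pmod5$, and add the four triples $(x,x,-2x-1)$. Their last entries are distinct and congruent to $1$ modulo $5$. We obtain a partial complete mapping of size $k$.

Define $\varphi:\Z_n\to\Z$ by
\[
\varphi(x)=6,\ 3,\ 0,\ 2,\ 4\quad\text{according as}\quad x\equiv0,\ 1,\ 2,\ 3,\ 4\pmod5 ,
\]
and call $\varphi(x)+\varphi(y)+\varphi(z)-6$ the \emph{excess} of $(x,y,z)$. The only multisets of residues with negative excess are
\[
\{2,2,2\},\quad\{2,2,3\},\quad\{2,2,1\},\quad\{2,2,4\},\quad\{2,3,3\},\quad\{2,3,1\}.
\]
None of them has sum $-1$ modulo $5$. So every triple with $x+y+z=-1$ has nonnegative excess.

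The triples of any complete mapping have total excess $3\cdot15t-6\cdot5t=15t$. Our first $3h$ triples have excess $10$ each, and the last four have excess $5$ each. Their total is $30h+20=15t+5$, so they are not contained in a complete mapping.
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}

It remains to combine the preceding results.

\begin{proof}[Proof of Theorems~$\ref{thm:main}$ and~$\ref{thm:second}$]
Admissibility is necessary by \eqref{eq:adm}. Theorem~\ref{thm:main} therefore follows from Propositions~\ref{pro:criterion} and~\ref{pro:threequarters}.

For Theorem~\ref{thm:second}, apply Proposition~\ref{pro:criterion} together with Propositions~\ref{pro:twothirds} and~\ref{pro:half}. Their proofs have $\gamma<\eps$, so $N\geq(1/2+\gamma)n$. We increase $m$ so that $n>m$ implies $\gamma\geq n^{-1/12}$ and the other requirements on $n$. An $m$-quasirandom group has no nontrivial linear character. Hence $A=0$ in part $(2)$, and every triple is admissible.
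\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:ext}$]
In all three cases $(G,G,G)$ is admissible. For the groups in Theorem~\ref{thm:second}, this holds because $|A|$ is odd. So the triple $(X,Y,Z)$ left unused by the partial complete mapping is admissible, and the existence of an extension follows from the two theorems.

It remains to control the parity when $(X,Y,Z)$ has size $N\geq3n/4+2n^{24/25}$. In $\Gamma$, take two distinct points $u,u'$ of colour $1$. In $\Lambda(u,u')$, choose a hexagon $v_1w_1v_2w_2v_3w_3$ one point at a time, where the $v_j$ have colour $2$ and the $w_j$ have colour $3$. Each point is subject to at most four adjacency conditions, so by \eqref{eq:common} there are at least $8n^{24/25}$ choices at each step. Only $O(1)$ choices repeat a point or a label. We may therefore assume that the $18$ arcs of the resulting bipyramid have distinct labels.

Taking alternate faces of the bipyramid gives two matchings $M^+$ and $M^-$ on these $18$ labels. For each $j$, they pair the labels of $uv_j$ and $u'v_j$ with the labels of $v_jw_{j-1}$ and $v_jw_j$ in the two possible ways. By Theorem~\ref{thm:main}, the rest of $\cH$ has a perfect matching. Completing it by $M^+$ and by $M^-$ gives two extensions that differ by three transpositions. One of them is even and the other is odd.
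\end{proof}

Corollary~\ref{cor:ext} can be read as a statement about Latin squares. A partial complete mapping $\theta$ of size $k$ defines a partial Latin square with entry $gx\theta(x)$ in the cell $(g,gx)$, for all $g\in G$ and all $x$ in the domain of $\theta$. This square is invariant under $G$, and it uses each row, column and symbol $k$ times. Extensions of $\theta$ correspond to $G$-invariant completions. The corollary is thus an invariant analogue, asymptotically sharp, of the conjecture of Daykin and H\"aggkvist \cite{DH} on completing partial Latin squares of density $1/4$. For recent work on that conjecture, in which no invariance is required, see \cite{ABLP,HC}.

Our results concern large groups, and we have not computed $n_0$. We also do not know whether the term $n^{24/25}$ can be removed, that is, whether every admissible triple of size greater than $3n/4$ in a large group has a complete mapping. Finally, let $c$ be the supremum of the constants such that, for all large odd $n$, every partial complete mapping of $\Z_n$ of size at most $cn$ extends. Gr\"uttm\"uller's conjecture predicted $c=1/3$. Corollary~\ref{cor:ext} and Theorem~\ref{thm:counter} show that $1/4\leq c\leq3/10$, and the exact value is left open.

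\end{document}
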